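\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the number of singular moduli in a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H. Daniels and \'A. Lozano-Robledo showed that a number field of odd degree $n$ contains at most $13+2\log_3 n$ singular moduli. We treat the same counting problem in arbitrary degree. We prove that the largest number of singular moduli in a field of degree at most $x$ is $\frac{e^\gamma}{2}x(\log\log x+o(1))$, with an effective error term. We also find the maximal order, on the logarithmic scale, for fields without imaginary quadratic subfields, and we bound the number of CM fields that can occur.
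\end{abstract}

\maketitle

\section{INTRODUCTION}

A \textit{singular modulus} is the $j$-invariant of an elliptic curve with complex multiplication. Its degree over $\Q$ is the class number of an imaginary quadratic order, and since these class numbers tend to infinity, a number field $L$ contains only finitely many singular moduli. We write $N(L)$ for their number. Equivalently, $N(L)$ counts the CM elliptic curves over $L$ up to $\Qbar$-isomorphism. The solution of the class number one problem says that $N(\Q)=13$.

How large can $N(L)$ be in terms of $n=[L:\Q]$? Daniels and Lozano-Robledo studied this question for odd $n$. They bounded $N(L)$ in terms of the prime factorization of $n$, and in particular they obtained the following

\begin{thm}[\cite{DLR}]\label{thm:DLR}
If $L$ has odd degree $n$, then $N(L)\leq 13+2\log_3 n$.
\end{thm}

The hypothesis on $n$ is essential. Very few orders have odd class number, whereas a ring class field of degree $n$ already contains at least $n/2$ singular moduli. In even degree, the upper bounds known to us count all singular moduli of degree at most $n$, whether or not they lie in a common field. Balestrieri, Johnson and Newton \cite{BJN} show that, apart from a few small cases, at most $n^3$ of them have a given CM field. Siegel's theorem gives the ineffective bound $O_\eps(n^{3+\eps})$ for all CM fields together. Our main theorem determines the true maximal order. Here $\gamma$ is Euler's constant.

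\begin{thm}\label{thm:main}
As $x\to\infty$ we have
$$\max_{[L:\Q]\leq x}N(L)=\frac{e^\gamma}{2}\,x\,\bigl(\log\log x+o(1)\bigr),$$
and the error term is effective.
\end{thm}

This is a counterpart of the theorem of Clark and Pollack \cite{CP} on the maximal order of the torsion of CM elliptic curves. The upper bound comes from the fact that, up to a small error, a single order accounts for all the singular moduli in a number field.

\begin{thm}\label{thm:structure}
Let $L$ be a number field of degree $n$. There is an order $\Ocal$ in an imaginary quadratic field $K$, with ring class field contained in $LK$, such that all but $O_\eps(n^{1/2+\eps})$ of the singular moduli in $L$ belong to orders containing $\Ocal$. The implied constant is effective.
\end{thm}

The exponent $1/2$ cannot be lowered (Remark \ref{rem:half}). Theorem \ref{thm:structure} also shows that $N(L)/n$ can be large only if $n$ is divisible by a high power of $2$.

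\begin{cor}\label{cor:twoadic}
If $L$ has degree $n$ and $2^a$ exactly divides $n$, then $N(L)\ll n\log(2+a)$.
\end{cor}

The fields that attain the maximum in Theorem \ref{thm:main} contain an imaginary quadratic field. Without such a subfield, for instance when $L$ has a real embedding, the answer is much smaller.

\begin{thm}\label{thm:real}
As $x\to\infty$, the maximum of $N(L)$ over the fields $L$ of degree at most $x$ that contain no imaginary quadratic field is
$$\exp\left((\log 4+o(1))\frac{\log x}{\log\log x}\right).$$
\end{thm}

The main point in the proofs is that ring class fields of different imaginary quadratic fields are nearly independent. This phenomenon is not new. For two fields it was used by Edixhoven \cite{Edixhoven} and by Allombert, Bilu and Pizarro-Madariaga \cite{ABP}, and for several fields it appears in the work of Rosen and Silverman \cite{RosenSilverman} and of K\"uhne \cite{Kuhne}. Independence can fail in the $2$-primary parts, and we need to control this failure when the number of fields is not bounded in advance.

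Section \ref{sec:prelim} collects the facts we need about ring class fields. Theorem \ref{thm:structure} is proved in section \ref{sec:structure}, and Theorem \ref{thm:main} and Corollary \ref{cor:twoadic} are deduced in section \ref{sec:main}. In section \ref{sec:fields} we bound the number of CM fields of the singular moduli in $L$. That bound is used in section \ref{sec:real} to prove Theorem \ref{thm:real}. A short last section gives the best constant when $n\equiv 2\bmod 4$.

\section{PRELIMINARIES AND NOTATION}\label{sec:prelim}

We write $\varphi$ for Euler's function, $\tau(m)$ for the number of positive divisors of $m$ and $\omega(m)$ for the number of its prime factors. The letter $\eps$ denotes an arbitrarily small positive number, not necessarily the same at each occurrence. Implied constants may depend on $\eps$. They are effective unless Siegel's theorem is invoked. Finite abelian groups are written additively.

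Let $K$ be an imaginary quadratic field with discriminant $d_K$, class number $h_K$ and Kronecker symbol $\chi_K$. Put $u_K=|\Ocal_K^\times|/2$. Then $u_K\leq 3$, and $u_K>1$ implies $h_K=1$. Let $\Ocal_f=\Z+f\Ocal_K$ be the order of conductor $f$, let $h(K,f)=|\Pic(\Ocal_f)|$, and let $K[f]$ be its ring class field. We use the following classical facts, for which we refer to \cite[\S\S 3, 7, 9, 11, 13, 15]{Cox}.

\begin{enumerate}
\item[(a)] The singular moduli belonging to $\Ocal_f$ form one Galois orbit, both over $\Q$ and over $K$, of size $h(K,f)$. Each of them generates $K[f]$ over $K$, and at least one is real.
\item[(b)] The field $K[f]$ is Galois over $\Q$ and $\Gal(K[f]/K)\cong\Pic(\Ocal_f)$. An automorphism of $K[f]$ that is non-trivial on $K$ acts on this group, by conjugation, as $-1$.
\item[(c)] Put $\psi_K(f)=f\prod_{p\mid f}(1-\chi_K(p)/p)$. Then $h(K,f)=h_K\psi_K(f)/u_K$ for $f>1$. In particular, for all $f$,
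\begin{equation}\label{eq:hlower}
h(K,f)\geq h_K\varphi(f)/3.
\end{equation}
\item[(d)] By genus theory,
\begin{equation}\label{eq:genus}
2^{\omega(d_Kf)-2}\leq|\Pic(\Ocal_f)[2]|\leq 2^{\omega(d_Kf)}.
\end{equation}
The class number is odd exactly for the discriminants $-4$, $-8$, $-16$, $-p^{2b+1}$ and $-4p^{2b+1}$, where $p\equiv 3\bmod 4$ is prime and $b\geq 0$.
\end{enumerate}

We also need the elementary bound $h_K\ll|d_K|^{1/2}\log|d_K|$ and the following lower bounds.

\begin{thm}[Siegel \cite{Siegel}, Tatuzawa \cite{Tatuzawa}]\label{thm:ST}
We have $h_K\gg|d_K|^{1/2-\eps}$ with an ineffective constant. Moreover, there is an imaginary quadratic field $K_*$ such that $h_K\gg|d_K|^{1/4}$ for all $K\neq K_*$, with an effective absolute constant.
\end{thm}

We fix such a field $K_*$ once and for all. From \cite[Theorems 8 and 15]{RS} we take the estimates
\begin{equation}\label{eq:mertens}
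\prod_{p\leq y}\frac{p}{p-1}=e^\gamma\log y+O\Bigl(\frac1{\log y}\Bigr),\qquad
\frac{F}{\varphi(F)}<e^\gamma\log\log F+\frac{3}{\log\log F},
\end{equation}
valid for $y\geq 2$ and $F\geq 3$.

The first lemma is well known; compare \cite{ABP}.

\begin{lem}\label{lem:lcm}
Let $f,f'$ be positive integers with greatest common divisor $g$ and least common multiple $m$. Then $K[f]\cap K[f']=K[g]$. If $u_K=1$ or $g>1$, then $K[f]K[f']=K[m]$.
\end{lem}

\begin{proof}
The field $K[f]$ corresponds to the subgroup $K^\times\prod_p(\Ocal_f\otimes\Z_p)^\times$ of the finite id\`eles. For each $p$ one of the rings $\Ocal_f\otimes\Z_p$ and $\Ocal_{f'}\otimes\Z_p$ contains the other, and the larger one is $\Ocal_g\otimes\Z_p$. This gives the first assertion. The compositum is therefore a subfield of $K[m]$ of degree $h(K,f)h(K,f')/h(K,g)$ over $K$. As $\psi_K$ is multiplicative, $\psi_K(f)\psi_K(f')=\psi_K(g)\psi_K(m)$. If $u_K=1$ or $g>1$, the formula in (c) applies to all four conductors, and this degree equals $h(K,m)$.
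\end{proof}

The number of singular moduli belonging to the orders that contain $\Ocal_F$ is
$$S(K,F)=\sum_{f\mid F}h(K,f).$$

\begin{lem}\label{lem:sum}
For every $F\geq1$ we have
\begin{equation}\label{eq:sumpsi}
\sum_{f\mid F}\psi_K(f)=\psi_K(F)\,\frac{F}{\varphi(F)}\prod_{p^a\Vert F}\left(1-\frac{1-\chi_K(p)}{p\,\psi_K(p^a)}\right).
\end{equation}
Consequently $S(K,F)\leq 1+h(K,F)F/\varphi(F)\ll h(K,F)^{1+\eps}$.
\end{lem}

\begin{proof}
Both sides of \eqref{eq:sumpsi} are multiplicative in $F$, and for $F=p^a$ the left-hand side is
$$1+(p-\chi_K(p))\frac{p^a-1}{p-1}=\psi_K(p^a)\frac{p}{p-1}-\frac{1-\chi_K(p)}{p-1}.$$
The bound for $S(K,F)$ is clear if $F=1$. For $F>1$ we have
\begin{equation}\label{eq:S}
S(K,F)=h_K\Bigl(1-\frac1{u_K}\Bigr)+\frac{h_K}{u_K}\sum_{f\mid F}\psi_K(f),
\end{equation}
and the first term is less than $1$. The last estimate follows from \eqref{eq:hlower}, since $F/\varphi(F)\ll\varphi(F)^\eps$.
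\end{proof}

If $K[F]\subseteq L$, then all these singular moduli lie in $L$. When $K\not\subseteq L$, few of them do.

\begin{lem}\label{lem:notinL}
Let $L$ be a number field that does not contain $K$. The number of singular moduli in $L$ belonging to $\Ocal_f$ is either $0$ or $|\Pic(\Ocal_f)[2]|$. Hence at most $2^{\omega(d_K)}\tau(F^2)$ singular moduli in $L$ belong to orders containing $\Ocal_F$.
\end{lem}

\begin{proof}
Suppose that $j\in L$ belongs to $\Ocal_f$. By (a) we have $[K[f]:\Q(j)]=2$, and so $L\cap K[f]=\Q(j)$. This is the fixed field of an involution $\iota$ that is non-trivial on $K$. For $\sigma\in\Gal(K[f]/K)$, fact (b) gives $\iota\sigma j=\sigma^{-1}j$. Thus $\sigma j\in L$ if and only if $\sigma$ has order at most $2$. The second assertion follows from \eqref{eq:genus} and the identity $\sum_{f\mid F}2^{\omega(f)}=\tau(F^2)$.
\end{proof}

\section{PROOF OF THEOREM \ref{thm:structure}}\label{sec:structure}

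Let $L$ be a number field of degree $n$. We denote by $\Kcal(L)$ the finite, non-empty set of CM fields of the singular moduli in $L$, and by $s(L)$ its cardinality. For $K\in\Kcal(L)$, let $N_K$ be the number of singular moduli in $L$ with CM field $K$, and let $R_K$ be the field that they generate over $K$. Put
$$C_K=\Gal(R_K/K),\qquad r_K=|C_K|.$$
Since $K[1]\subseteq R_K\subseteq LK$, we have $h_K\mid r_K\mid n$.

We first look at one CM field at a time. Let $F_1,\dots,F_t$ be the maximal elements, for divisibility, of the finite set $\{f:K[f]\subseteq R_K\}$. We number them so that $h(K,F_1)$ is the largest of the $h(K,F_i)$. Then $R_K=K[F_1]\cdots K[F_t]$, and the conductor of each singular modulus counted by $N_K$ divides some $F_i$.

\begin{prop}\label{prop:one}
For $K\in\Kcal(L)$ the following hold.
\begin{enumerate}
\item We have $t\ll\log 2r_K$ and $N_K\ll r_K^{1+\eps}$.
\item All but $O(r_K^{1/2+\eps})$ of the singular moduli counted by $N_K$ have conductor dividing $F_1$.
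\item If $K\neq K_*$, then $|d_K|\ll r_K^4$ and $|C_K[2]|\ll r_K^\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $t>1$. By Lemma \ref{lem:lcm} and maximality, $u_K>1$ and the $F_i$ are pairwise coprime. Then $K[1]=K$, and the same lemma shows that $K[F_i]$ meets $K[F_1\cdots F_{i-1}]$ only in $K$. So, whatever the value of $t$,
\begin{equation}\label{eq:product}
r_K=h(K,F_1)\cdots h(K,F_t).
\end{equation}
Put $F=F_1\cdots F_t$. By \eqref{eq:hlower} we have $h(K,F_i)\geq h_KF_i^{1/2}$ unless $F_i$ is smaller than an absolute constant, and $h(K,F_i)\geq h_K$ in any case. As the $F_i$ are distinct, we obtain
\begin{equation}\label{eq:Fbound}
h_KF^{1/2}\ll r_K.
\end{equation}
In particular $t\leq 1+\omega(F)\ll\log 2r_K$. By \eqref{eq:product} we have $h(K,F_i)\leq r_K^{1/2}$ for $i\geq2$. Applying Lemma \ref{lem:sum} to each $F_i$ now gives (1) and (2).

If $K\neq K_*$, then \eqref{eq:Fbound} and Theorem \ref{thm:ST} give $|d_K|F^2\ll r_K^4$. The group $C_K$ is a quotient of $\Pic(\Ocal_F)$, so \eqref{eq:genus} yields
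$$|C_K[2]|=|C_K/2C_K|\leq 2^{\omega(d_KF)}\ll r_K^\eps.$$
This proves (3).
\end{proof}

Next we compare different CM fields. Let $\eta_K:\Gal(\Qbar/\Q)\to\{\pm1\}$ be the character with kernel $\Gal(\Qbar/K)$. We let $g\in\Gal(\Qbar/\Q)$ act on $C_K$ as multiplication by $\eta_K(g)$. By (b), this is the action by conjugation. The next lemma is the form in which we use the independence discussed in the introduction.

\begin{lem}\label{lem:indep}
Let $K_1,\dots,K_k\in\Kcal(L)$ be distinct, let $M$ be their compositum, and let $A$ be the image of $\Gal(\Qbar/M)$ in $C_{K_1}\times\dots\times C_{K_k}$. Then:
\begin{enumerate}
\item $|A|$ divides $n$, and $A$ is stable under $\Gal(\Qbar/\Q)$;
\item the projection of $A$ to $C_{K_i}$ contains $2C_{K_i}$ and has index at most $2^{k-1}$;
\item $A$ contains $2^kC_{K_1}\times\dots\times2^kC_{K_k}$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $A$ is the Galois group of $R_{K_1}\cdots R_{K_k}$ over $M$. This field is contained in $LM$, and $[LM:M]$ divides $n$ because $M/\Q$ is Galois. For the same reason $A$ is stable under conjugation. This proves (1).

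The $i$-th projection of $A$ is $\Gal(R_{K_i}/R_{K_i}\cap M)$. The quotient of $C_{K_i}$ by this subgroup is a quotient of $\Gal(M/K_i)$, which is killed by $2$ and has order at most $2^{k-1}$. This proves (2).

Fix $i$ and $c\in C_{K_i}$, and choose $a\in A$ with $i$-th component $2c$. For each $l\neq i$ choose $g_l$ with $\eta_{K_l}(g_l)\neq\eta_{K_i}(g_l)$. The operator $g_l-\eta_{K_l}(g_l)$ preserves $A$, kills $C_{K_l}$ and acts on $C_{K_i}$ as $\pm2$. Applying these $k-1$ operators to $a$, we get an element of $A$ whose $i$-th component is $\pm2^kc$ and whose other components vanish. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The theorem rests on the following

\begin{claim}\label{claim}
Let $K_1,\dots,K_k\in\Kcal(L)$ be distinct. Then $r_{K_1}\cdots r_{K_k}\ll_k n^{1+\eps}$.
\end{claim}

To prove it, number the fields so that $K_i\neq K_*$ for $i\geq2$. Consider the projection $A\to C_{K_1}$. Lemma \ref{lem:indep} bounds its image and its kernel from below, and gives
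$$n\geq|A|\geq 2^{1-k}\,r_{K_1}\prod_{i=2}^k|2^kC_{K_i}|.$$
Every finite abelian group $C$ satisfies $|2^kC|\geq|C|/|C[2]|^k$. By Proposition \ref{prop:one}(3) we have $|C_{K_i}[2]|\ll n^\eps$ for $i\geq2$, and the claim follows. No lower bound for the class number of $K_*$ has been used, so the constant is effective.

By the claim, all but at most $k-1$ of the fields $K\in\Kcal(L)$ satisfy $r_K\ll_k n^{1/k+\eps}$. Those that differ from $K_*$ then have $|d_K|\ll_k n^{4/k+\eps}$, by Proposition \ref{prop:one}(3). Since $k$ is arbitrary, we conclude that
\begin{equation}\label{eq:seps}
s(L)\ll n^\eps.
\end{equation}

Now choose $K\in\Kcal(L)$ with $r_K$ maximal, and let $\Ocal$ be its order of conductor $F_1$. The ring class field of $\Ocal$ lies in $R_K\subseteq LK$. For every other $K'\in\Kcal(L)$, the claim with $k=2$ gives $r_{K'}\ll n^{1/2+\eps}$, and hence $N_{K'}\ll n^{1/2+\eps}$ by Proposition \ref{prop:one}(1). By \eqref{eq:seps}, these fields together account for $O(n^{1/2+\eps})$ singular moduli. Proposition \ref{prop:one}(2) takes care of $K$ itself.
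\end{proof}

\begin{remark}\label{rem:half}
Let $K=\Q(\sqrt{-7})$ and $K'=\Q(\sqrt{-2})$, so that $h(K,7^a)=7^a$ and $h(K',2^b)=2^b$. Choose $b$ with $2^b\leq7^a<2^{b+1}$. The field $L=K[7^a]K'[2^b]$ has degree $n\leq4\cdot7^a2^b$, and both $N_K$ and $N_{K'}$ are $\gg n^{1/2}$. So the exponent in Theorem \ref{thm:structure} is optimal.
\end{remark}

\section{PROOF OF THEOREM \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the upper bound. Let $L$ have degree $n\leq x$, and let $\Ocal_F\subseteq K$ be the order given by Theorem \ref{thm:structure}. Let $N'$ be the number of singular moduli in $L$ belonging to orders that contain $\Ocal_F$. Then $N(L)=N'+O(n^{1/2+\eps})$, and $h(K,F)$ divides $n$.

\smallskip
\noindent\textbf{Case 1: $K\not\subseteq L$.} By \eqref{eq:genus} we have $2^{\omega(d_K)}\leq4h_K$. Lemma \ref{lem:notinL} and \eqref{eq:hlower} give
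$$N'\leq2^{\omega(d_K)}\tau(F^2)\ll h_K\varphi(F)\ll h(K,F)\leq n.$$

\noindent\textbf{Case 2: $K\subseteq L$.} Now $K[F]\subseteq L$, so $h(K,F)\leq n/2$, and Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:case2}
N'=S(K,F)\leq1+\frac n2\cdot\frac F{\varphi(F)}.
\end{equation}
By \eqref{eq:hlower} we have $\varphi(F)\leq3x/2$, and hence $F\ll x\log x$. It follows from \eqref{eq:mertens} that $F/\varphi(F)\leq e^\gamma\log\log x+o(1)$.

\smallskip
In both cases $N(L)\leq\frac{e^\gamma}2x(\log\log x+o(1))$.

For the lower bound we take $K=\Q(\sqrt{-7})$ and write $\psi=\psi_K$, so that $h(K,f)=\psi(f)$ for all $f$. Put
$$y=\Bigl(1-\frac1{\log\log x}\Bigr)\log x,\qquad F_0=\lcm(1,2,\dots,\lfloor y\rfloor).$$
If $p^a\Vert F_0$, then $p^{a+1}\geq\max(y,p^2)$. Moreover $\psi(p^a)\geq p^a$ unless $\chi_K(p)=1$. Hence
$$\sum_{p^a\Vert F_0}\frac{1-\chi_K(p)}{p\,\psi(p^a)}\leq\sum_p\frac2{\max(y,p^2)}\ll y^{-1/2}.$$
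Since $\log y=\log\log x+o(1)$, formulas \eqref{eq:sumpsi} and \eqref{eq:mertens} give
\begin{equation}\label{eq:F0}
\sum_{f\mid F_0}\psi(f)=\psi(F_0)\,e^\gamma\bigl(\log\log x+o(1)\bigr).
\end{equation}

It remains to bring the degree close to $x$. The prime number theorem gives $\log\psi(F_0)=y+O(y/\log^2y)$. So $z=x/(2\psi(F_0))$ satisfies $\log z\sim\log x/\log\log x$. Let $\ell$ be the largest prime with $\ell+1\leq z$. Again by the prime number theorem, $\ell=z(1+O(1/\log z))$. In particular $\ell>y$ for large $x$, so $\ell\nmid F_0$. Let $L=K[\ell F_0]$. Since $\ell-1\leq\psi(\ell)\leq\ell+1$, we have
$$x\Bigl(1-O\Bigl(\frac{\log\log x}{\log x}\Bigr)\Bigr)\leq[L:\Q]=2\psi(\ell)\psi(F_0)\leq x.$$
Together with \eqref{eq:F0}, this gives
$$N(L)\geq\psi(\ell)\sum_{f\mid F_0}\psi(f)=\frac{e^\gamma}2x\bigl(\log\log x+o(1)\bigr).$$
All the estimates used are effective.
\end{proof}

As a small example, take $K=\Q(\sqrt{-7})$ and $F=2\cdot3\cdot5\cdot7\cdot11$. The field $K[F]$ has degree $3360$ over $\Q$, and it contains $2\cdot5\cdot7\cdot8\cdot11=6160$ singular moduli with CM field $K$.

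\begin{proof}[Proof of Corollary \ref{cor:twoadic}]
In Case 1 above we have $N(L)\ll n$. In Case 2, the order of $\Pic(\Ocal_F)[2]$ divides $n$, so $\omega(F)\leq a+2$ by \eqref{eq:genus}. Then $F/\varphi(F)$ is at most the product of $p/(p-1)$ over the first $a+2$ primes, which is $\ll\log(2+a)$. We conclude by \eqref{eq:case2}.
\end{proof}

\section{THE NUMBER OF CM FIELDS}\label{sec:fields}

The integer $s(L)$ is the number of $\Qbar$-isogeny classes of CM elliptic curves over $L$. The bound \eqref{eq:seps} is too weak for Theorem \ref{thm:real}, and we now improve it.

\begin{thm}\label{thm:fields}
There is an effective absolute constant $C$ such that every number field $L$ of degree $n\geq3$ satisfies
$$s(L)\leq\exp\exp\bigl(C\sqrt{\log\log n}\bigr).$$
\end{thm}

Applying Lemma \ref{lem:indep} to all of $\Kcal(L)$, we see that
\begin{equation}\label{eq:odd}
\prod_{K\in\Kcal(L)}h_K^{\mathrm{odd}}\quad\text{divides }n,
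\end{equation}
where $h_K^{\mathrm{odd}}$ is the odd part of $h_K$. So the difficulty lies with the fields whose class number is a power of $2$. When there are many of them, part (3) of that lemma may say nothing. We replace it by a count of polynomial functions. The next lemma is a weak form of a theorem of Keevash and Sudakov \cite{KS}, and we include its short proof.

\begin{lem}\label{lem:monomials}
Let $1\leq m\leq w$ be integers and let $T\subseteq\F_2^\rho$ satisfy $|T|\geq2^{w^2}$. Then there are at least $\binom wm$ squarefree monomials of degree at most $m$ that are linearly independent as functions on $T$.
\end{lem}

\begin{proof}
Fix a monomial order on $\F_2[x_1,\dots,x_\rho]$. Let $B$ be the set of monomials that are not the leading monomial of a polynomial vanishing on $T$. Then $B$ is a basis of the space of functions $T\to\F_2$, and every divisor of an element of $B$ lies in $B$. The elements of $B$ are squarefree, because $x_i^2-x_i$ vanishes on $T$.

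If some element of $B$ has degree at least $w$, we take its divisors of degree $m$. Otherwise, let $v$ be the number of elements of $B$ of degree at most $1$. Every element of $B$ is a product of $w$ of these, so $2^{w^2}\leq|B|\leq v^w$. Hence $v\geq2^w\geq\binom wm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Write $s=s(L)$. We may assume that $s\geq8\log n$ and that $s$ exceeds a large absolute constant. By \eqref{eq:odd}, at most $\log_3n\leq s/8$ fields in $\Kcal(L)$ have $h_K^{\mathrm{odd}}>1$. Hence the set
$$T_0=\{K\in\Kcal(L):K\neq K_*,\ |d_K|>s/2,\ h_K^{\mathrm{odd}}=1\}$$
has at least $s/4$ elements.

Let $K\in T_0$ and let $e_K$ be the exponent of its class group. By \eqref{eq:genus}, this $2$-group is generated by $\omega(d_K)$ elements. So $e_K^{\omega(d_K)}\geq h_K\gg|d_K|^{1/4}$. As $\omega(d_K)\ll\log|d_K|/\log\log|d_K|$, we obtain $\log e_K\gg\log\log s$. Thus there is an absolute constant $c>0$ such that, with
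$$m=\lfloor c\log\log s\rfloor\geq1,$$
every $K\in T_0$ admits a surjection $\lambda_K:C_K\to\Z/2^{m+2}\Z$.

Let $M$ and $A$ be attached to the fields in $T_0$ as in Lemma \ref{lem:indep}. By part (2) of that lemma, for each $K\in T_0$ the elements $a\in A$ such that $\lambda_K(a_K)$ is divisible by $4$ form a proper subgroup of $A$. Averaging over $A$, we find $a\in A$ and $T\subseteq T_0$ with $|T|\geq s/8$ such that $\lambda_K(a_K)$ is not divisible by $4$ for any $K\in T$. For these $K$, the order of $a_K$ is divisible by $2^{m+1}$.

Choose $g_1,\dots,g_\rho\in\Gal(\Qbar/\Q)$ whose restrictions generate $\Gal(M/\Q)$, and put $x_i(K)=(1-\eta_K(g_i))/2\in\{0,1\}$. These coordinates identify $T$ with a subset of $\F_2^\rho$. For $I\subseteq\{1,\dots,\rho\}$ with $|I|\leq m$, write $x_I=\prod_{i\in I}x_i$ and set
$$b_I=2^{m-|I|}\prod_{i\in I}(1-g_i)\,a\in A.$$
The $K$-component of $b_I$ is $2^mx_I(K)a_K$.

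Let $w=\lfloor\sqrt{\log_2(s/8)}\rfloor$, so that $m\leq w$ for large $s$. By Lemma \ref{lem:monomials}, there is a family of $\binom wm$ such sets $I$ for which the $x_I$ are linearly independent modulo $2$ on $T$. The sums of the $b_I$ over distinct subfamilies are distinct. Indeed, for some $K\in T$ the $K$-component of the difference of two such sums is an odd multiple of $2^ma_K$, and this is non-zero. Since $|A|\leq n$, we get
$$\log_2n\geq\binom wm\geq\Bigl(\frac wm\Bigr)^m.$$
Taking logarithms gives $\log\log n\gg(\log\log s)^2$, as required.
\end{proof}

In odd degree the $2$-primary parts disappear, and we can find the maximal order exactly.

\begin{prop}\label{prop:odd}
As $x\to\infty$, the maximum of $s(L)$ over the fields of odd degree at most $x$ is $(2+o(1))\log x/\log\log x$.
\end{prop}

\begin{proof}
Let $L$ have odd degree $n\leq x$ and put $s=s(L)$. For each $K\in\Kcal(L)$ the class number $h_K$ divides $n$, so it is odd. The $s$ discriminants are distinct. Therefore \eqref{eq:odd} and Siegel's theorem give $x\geq c(\eps)^s(s!)^{1/2-\eps}$ for some $c(\eps)>0$. This implies the upper bound.

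Conversely, let $y=(4-\eps)\log x$. For each prime $p\leq y$ with $p\equiv3\bmod4$, choose a singular modulus $j_p$ of discriminant $-p$, and let $L$ be generated by all the $j_p$. The Hilbert class field of $\Q(\sqrt{-p})$ is Galois over $\Q$, and $p$ is the only prime that ramifies in it. So these class fields are linearly disjoint over $\Q$, and $[L:\Q]$ is the product of the class numbers. This product is odd by (d). It is at most $\exp((1/4+o(1))y)$, which is less than $x$ for large $x$. Finally $s(L)\geq(1/2+o(1))y/\log y$.
\end{proof}

\begin{remark}
We have not determined the maximal order of $s(L)$ when even degrees are allowed. It lies between the quantities in Proposition \ref{prop:odd} and Theorem \ref{thm:fields}.
\end{remark}

\section{FIELDS WITHOUT IMAGINARY QUADRATIC SUBFIELDS}\label{sec:real}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We use the divisor bound in the following standard form. For $\delta>0$ and $m\geq1$,
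\begin{equation}\label{eq:divisor}
\tau(m)\leq B(\delta)\,m^\delta,\qquad B(\delta)=\Bigl(1+\frac1{\delta\log2}\Bigr)^{2^{1/\delta}}.
\end{equation}
Indeed, $(a+1)p^{-a\delta}$ is at most $1$ if $p\geq2^{1/\delta}$, and at most $1+1/(\delta\log2)$ for every $p$. We take $\delta=(1+\eps)\log2/\log\log x$, so that $\log B(\delta)=o(\log x/\log\log x)$.

Let $L$ have degree at most $x$ and no imaginary quadratic subfield. Fix $K\in\Kcal(L)$, and let $F_1,\dots,F_t$ be as in section \ref{sec:structure}. Since $h(K,F_i)\leq x$, Siegel's theorem and \eqref{eq:hlower} give $|d_K|F_i^2\leq x^{2+o(1)}$. By Lemma \ref{lem:notinL} and \eqref{eq:divisor},
$$N_K\leq\sum_{i=1}^t\tau(|d_K|)\,\tau(F_i^2)\leq t\,B(\delta)^2x^{(2+o(1))\delta}.$$
We have $t\ll\log x$ by Proposition \ref{prop:one}, and $\log s(L)\leq(\log x)^{o(1)}$ by Theorem \ref{thm:fields}. Summing over $K$, we find
$$\log N(L)\leq\bigl((1+\eps)\log4+o(1)\bigr)\frac{\log x}{\log\log x}.$$

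For the lower bound, let $P$ be the product of the primes up to $y=(2-\eps)\log x$. The field $K=\Q(\sqrt{-P})$ has discriminant $-4P$. Let $j$ be a real singular modulus belonging to $\Ocal_K$, and put $L=\Q(j)$. Then $[L:\Q]=h_K\leq\exp((1/2+o(1))y)\leq x$ for large $x$. By Lemma \ref{lem:notinL} and \eqref{eq:genus},
$$\log N(L)\geq(\omega(P)-2)\log2=\bigl((2-\eps)\log2+o(1)\bigr)\frac{\log x}{\log\log x}.$$
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{THE CASE $n\equiv2\bmod4$}

The simplest degrees not covered by Theorem \ref{thm:DLR} are those exactly divisible by $2$. For them Corollary \ref{cor:twoadic} gives a linear bound, and the best constant can be computed.

\begin{thm}
As $L$ runs over the number fields of degree $n\equiv2\bmod4$, we have
$$\limsup_{n\to\infty}\frac{N(L)}n=\frac76.$$
\end{thm}

\begin{proof}
Let $\Ocal_F\subseteq K$ be the order given by Theorem \ref{thm:structure}. If $K\not\subseteq L$, then Lemma \ref{lem:notinL}, Siegel's theorem and the bound $h(K,F)\leq n$ give $N(L)\ll n^{1/2+\eps}$.

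If $K\subseteq L$, then $N(L)=S(K,F)+O(n^{1/2+\eps})$, and $h(K,F)$ divides the odd number $n/2$. We may disregard the discriminants $-4$, $-8$ and $-16$. By (d) we then have $K=\Q(\sqrt{-p})$ with $p\equiv3\bmod4$ prime, and $F\in\{p^b,2p^b\}$. If $p\geq7$, then $F/\varphi(F)\leq7/3$, and Lemma \ref{lem:sum} gives $S(K,F)\leq1+7n/6$. If $p=3$, then $\chi_K(2)=-1$, and \eqref{eq:sumpsi} and \eqref{eq:S} give $S(K,F)\leq1+2h(K,F)\leq1+n$.

Finally, take $K=\Q(\sqrt{-7})$ and $L=K[2\cdot7^b]$. This field has degree $n=2\cdot7^b$, and
$$N(L)\geq S(K,2\cdot7^b)=\frac{7^{b+1}-1}3=\frac{7n}6-\frac13.$$
So the value $7/6$ is attained.
\end{proof}

\end{document}
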